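\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\renewcommand\P{\mathbb{P}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\ch{\mathrm{ch}}
\newcommand\wt{\widetilde}

\begin{document}

\begin{center}
{\bf\LARGE Birational types and linear normality\\[1mm] of smooth Legendrian varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
By a theorem of Bryant, every smooth projective curve embeds in $\CP^3$ as a Legendrian curve. We show that this fails in every higher dimension, even up to birational equivalence. For $n\ge2$, no smooth Legendrian subvariety of $\CP^{2n+1}$ is birational to an abelian variety, a product of curves of positive genus, or a compact ball quotient. In contrast, the product of any projective variety with a projective space of large dimension is birational to a smooth Legendrian variety. We also construct, in every dimension, linearly normal smooth Legendrian varieties with ample canonical bundle, and show that they approximate every Legendrian germ. This disproves a conjecture of Buczy\'nski.

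\vspace*{2mm}
\noindent{\bf Keywords}\hspace*{0.1cm} Legendrian variety, projectivised cotangent bundle, envelope, birational model, Bogomolov inequality, linear normality

\vspace*{1mm}
\noindent{\bf MSC (2020)}\hspace*{0.1cm} 53D10; 14E05, 14J60, 14N05
}
\end{quote}

\section{Introduction}\label{sec:intro}

Let $W$ be a complex vector space of dimension $2n+2\ge4$ with a symplectic form $\omega$. The {\em standard contact structure} on the space $\P(W)\cong\CP^{2n+1}$ of lines in $W$ is the kernel of the $\Oscr(2)$-valued $1$-form
\[
	\theta=\omega(v,dv).
\]
A holomorphic map into $\P(W)$ is {\em isotropic} if it pulls $\theta$ back to zero. Such a map has rank at most $n$, and an isotropic immersion of an $n$-dimensional manifold is called {\em Legendrian}. A {\em smooth Legendrian variety} is a connected compact Legendrian submanifold $X\subset\P(W)$. It is {\em linearly normal} if the restriction map $W^*\to H^0(X,\Oscr(1))$ is bijective. All varieties in this paper are defined over $\C$.

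The classical examples, besides linear spaces, are the {\em subadjoint varieties}: the twisted cubic, the products of a line and a quadric, and four homogeneous spaces of dimensions $6$, $9$, $15$ and $27$. All of them are Fano. Curves are far more plentiful. Bryant \cite[Theorem G]{Bryant} proved that every smooth projective curve has a Legendrian embedding in $\CP^3$. Legendrian submanifolds of higher dimension are much harder to construct; see the discussion in \cite[Sect.~1]{AFL}.

Landsberg and Manivel \cite{LM} extended Bryant's construction to all dimensions. It gives a Legendrian subvariety in any prescribed birational class, but this subvariety is usually singular. They also showed that the Chern classes of a smooth Legendrian variety with hyperplane class $H$ satisfy
\begin{equation}\label{eq:LM}
	c_1^2-2c_2+2K_X\cdot H+(n+1)H^2=0.
\end{equation}
Thus an abelian variety of dimension $n\ge2$, for example, has no Legendrian embedding. However, blowing up changes the left hand side of \eqref{eq:LM}, and they found a smooth Legendrian surface which is a Kummer K3 surface blown up in twelve points. This leaves the natural form of Bryant's theorem undecided: {\em is every projective variety birational to a smooth Legendrian variety?}

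Buczy\'nski \cite{Bu1} obtained many more smooth examples, including ones of general type, by projecting hyperplane sections of Legendrian varieties. These examples are embedded by incomplete linear systems. He asked which smooth Legendrian varieties are linearly normal, and conjectured that {\em only the subadjoint varieties are} (see the open problems in the introduction of \cite{Bu2}). To the best of our knowledge, both the question and the conjecture have remained open.

Our first main result answers the question negatively in every dimension $n\ge2$. We prove that {\em if a smooth Legendrian variety has a birational morphism onto a projective manifold $Y$ with nef canonical class, then $(c_1^2-2c_2)(Y)\cdot D^{n-2}<0$ for every ample class $D$} (see Theorem \ref{th:obstruction}). This excludes the entire birational classes of abelian varieties, products of curves of positive genus, and compact ball quotients (see Corollary \ref{cor:obstruction}).

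The obstruction disappears upon stabilisation. {\em If $B$ is a projective variety of dimension $m\ge1$ and $n\ge m2^m+m^2-1$, then $B\times\CP^{n-m}$ is birational to a smooth Legendrian variety in $\CP^{2n+1}$} (see Theorem \ref{th:stable}).

Finally, we show that Buczy\'nski's conjecture is false in every dimension. In fact, {\em every germ of a Legendrian submanifold is a limit of pieces of linearly normal smooth Legendrian varieties with ample canonical bundle} (see Theorem \ref{th:normal}). The case of curves may be unexpected, so we check one such curve by hand in Example \ref{ex:curve}.

Our starting point is the analysis of Legendrian curves in projectivised cotangent bundles by Forstneri\v c and L\'arusson \cite{FL}. The fibres of $\P(T^*Z)\to Z$ are Legendrian projective spaces, which they call vertical. They split a map into a base component $g$ and a vertical component $\zeta$, and they exploit the fact that the Legendrian condition
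\begin{equation}\label{eq:FL}
	\sum_j\zeta_j\,dg_j=0
\end{equation}
involves no derivatives of $\zeta$. The space $\P(W)$ has no Legendrian fibration, but one can let the vertical spaces move. For any family of isotropic linear subspaces of $\P(W)$, the Legendrian condition is again an algebraic equation for the vertical component, now a quadratic one. We use this equation in both directions. Solving it for a general family gives the existence theorems. For the obstruction, \eqref{eq:LM} and Bogomolov's inequality force the variety into a family of lines of small degree, and the equation then has no solution of the required degree.

\begin{remark}
We do not classify the birational types that occur, and we do not decide the variant of Buczy\'nski's conjecture for projectively normal varieties. See Problems \ref{pr:K3} and \ref{pr:normal}.
\qed\end{remark}

\section{Basic results on envelopes of isotropic subspaces}\label{sec:basic}

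In this section we set up the quadratic equation and derive from it the two statements on which the rest of the paper depends, Proposition \ref{prop:envelope} and Lemma \ref{lem:lines}.

Let $B$ be a connected complex manifold, and let $F\subset W\otimes\Oscr_B$ be a holomorphic subbundle with isotropic fibres. For local sections $v,w$ of $F$ we have $\omega(v,w)=0$. Hence the $1$-form $\omega(v,dw)$ is symmetric and $\Oscr_B$-bilinear in $v,w$, and it defines a homomorphism
\[
	\Phi:S^2F\to\Omega_B,\qquad \Phi(v,w)=\omega(v,dw).
\]
Let $p:\P(F)\to B$ be the bundle of lines in $F$, let $f:\P(F)\to\P(W)$ be the tautological map, and write $\Oscr(1)=f^*\Oscr(1)$. We view $\Phi$ as a section of $p^*\Omega_B\otimes\Oscr(2)$; as such it equals $f^*\theta$. Its zero scheme
\begin{equation}\label{eq:envelope}
	X_F=\{(b,[v])\in\P(F):\Phi_b(v,v)=0\}
\end{equation}
will be called the {\em envelope} of $F$. A section of $\P(F)$ gives an isotropic map $B\to\P(W)$ exactly when it lies in $X_F$.

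Suppose that the fibres of $F$ are Lagrangian. Then $F=g^*\Lscr$, where $g$ is a map from $B$ to the Lagrangian Grassmannian $G$ of $W$ and $\Lscr$ is the tautological bundle. We have $T^*G=S^2\Lscr$, and $\Phi(v,v)$ is the pullback by $g$ of the covector $v^2$. Thus \eqref{eq:envelope} is the equation \eqref{eq:FL} for liftings of $g$ to $\P(T^*G)$, restricted to the vertical components $\zeta=v^2$.

\begin{proposition}\label{prop:envelope}
Let $B$ be a connected projective manifold of dimension $m$, where $1\le m\le n$, and let $F\subset W\otimes\Oscr_B$ be a Lagrangian subbundle. Assume that the section $\Phi$ is transverse to the zero section, and put $X=X_F$.
\begin{enumerate}[\rm (a)]
\item $X$ is smooth of dimension $n$, it maps onto $B$, and $f:X\to\P(W)$ is a Legendrian immersion.
\item $K_X$ is the restriction of $\Oscr(2m-n-1)\otimes p^*(K_B^{2}\otimes\det F^*)$.
\item If $m<n$ or $K_B$ is ample, then $X$ is connected and the natural map $H^0(B,F^*)\to H^0(X,\Oscr(1))$ is bijective.
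\end{enumerate}
\end{proposition}

\begin{proof}
(a) The fibres of $X\to B$ are cut out by $m\le n$ quadrics in $\CP^n$, so they are nonempty. Transversality gives smoothness and the dimension, and $f|_X$ is isotropic by construction.

That $f|_X$ is an immersion is the classical property of generating families \cite{Hormander}. Choose linear Darboux coordinates $(y,y')$ on $W$ such that, locally on $B$, we have $F_b=\{y'=S(b)y\}$ with $S(b)$ symmetric. Put $h(b,y)=\frac12y^tS(b)y$. The cone over $X$ is given by $h_b=0$, and it is mapped to $W$ by $(b,y)\mapsto(y,h_y)$. If a tangent vector $(\dot b,\dot y)$ to the cone lies in the kernel of this map, then $\dot y=0$, $h_{yb}\dot b=0$ and $h_{bb}\dot b=0$. Transversality says that the matrix $(h_{bb},h_{by})$ has rank $m$, so $\dot b=0$.

(b) This follows by adjunction from $K_{\P(F)}=\Oscr(-n-1)\otimes p^*(K_B\otimes\det F^*)$.

(c) Let $j\in\{0,1\}$. The Koszul complex of $\Phi$ resolves the ideal sheaf of $X$, twisted by $\Oscr(j)$, by the bundles
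\[
	E_k=p^*\Lambda^kT_B\otimes\Oscr(j-2k),\qquad k=1,\ldots,m.
\]
Hence $H^0(\P(F),\Oscr(j))\to H^0(X,\Oscr(j))$ is bijective if $H^{k-1}(E_k)=H^k(E_k)=0$ for all $k$. Since $j-2k<0$, we have $R^ip_*E_k=0$ for $i<n$, and therefore $H^i(E_k)=0$ for $i<n$. The only remaining group occurs for $k=m=n$. It is
\[
	H^n(E_n)=H^0\bigl(B,K_B^{-1}\otimes S^{n-1-j}F\otimes\det F\bigr),
\]
where a negative symmetric power is zero. The bundle $S^{n-1-j}F\otimes\det F$ embeds in a trivial bundle, so this group vanishes if $K_B$ is ample. The case $j=0$ gives connectedness, and $j=1$ gives the last assertion.
\end{proof}

\begin{example}\label{ex:curve}
Let $B\subset\CP^1\times\CP^1$ be a smooth curve of bidegree $(2,2)$, with projections $u,v:B\to\CP^1$. Each projection has four simple critical points, and they have none in common. Let $W=\C^2\oplus\C^2$ be the orthogonal sum of two symplectic planes, and put $F=u^*\Oscr(-1)\oplus v^*\Oscr(-1)$. The envelope $X$ is the double cover $w^2=-dv/du$ of the elliptic curve $B$, branched at the eight critical points. It is smooth and connected of genus $5$, and
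\[
	f=[w:wu:1:v],\qquad f^*\theta=w^2du+dv=0.
\]
By Proposition \ref{prop:envelope}(a), $f$ is an immersion.

It is also injective. A point of $f(X)$ outside the two lines $\P(\C^2\oplus0)$ and $\P(0\oplus\C^2)$ determines $u$, $v$ and $w$. A point on one of these lines comes from a critical point of $u$ or $v$, and a critical value of a map of degree $2$ has only one preimage.

Finally, $\Oscr(-1)$ has no cohomology on the fibres of $\P(F)$. Hence $H^0(X,\Oscr(1))=H^0(B,F^*)$, which has dimension $2+2=4$. Thus $X$ is a linearly normal Legendrian curve of genus $5$ and degree $8$.
\qed\end{example}

We next apply the same equation to a family of lines. Let $Y$ be a projective manifold of dimension $n$. A rational map $Y\dashrightarrow\P(W)$ is given by a divisor class $A$ and a homomorphism $x:\Oscr(-A)\to W\otimes\Oscr_Y$ that vanishes only in codimension at least $2$. We identify $x$ with its image. Degrees of sheaves on $Y$ are taken with respect to $n-1$ fixed ample classes. Recall that every subsheaf of a trivial bundle has degree at most $0$.

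\begin{lemma}\label{lem:lines}
Assume that $K_Y$ is nef and that $x$ maps $Y$ birationally onto a smooth Legendrian variety $X$. Let $N\subset W\otimes\Oscr_Y$ be a saturated subsheaf of rank $2$ which contains $x$ and has isotropic generic fibre. Put $\alpha=c_1(N/x)$. If $\deg\alpha\ge0$, then
\[
	\deg(2\alpha-A)\le\deg K_Y.
\]
\end{lemma}

\begin{proof}
We work outside a subset of codimension $2$, so that $x\subset N\subset W\otimes\Oscr_Y$ are subbundles. Put $Q=N/x$, and note that $c_1(N)=\alpha-A$.

Suppose that $\Phi:S^2N\to\Omega_Y$ vanishes. Then $\P(N)\to\P(W)$ is isotropic, so the closure of its image is irreducible of dimension at most $n$. It contains $X$, and hence equals $X$. Thus $X$ is covered by lines, which is impossible as $K_Y$ is nef. Therefore $\Phi\ne0$.

Since $X$ is Legendrian, $\Phi(x,x)=0$. The map $vw\mapsto v\otimes\bar w+w\otimes\bar v$ identifies $S^2N/x^2$ with $N\otimes Q$, so $\Phi$ induces a nonzero homomorphism $N\otimes Q\to\Omega_Y$. If it has rank $2$, its image has degree $\deg(3\alpha-A)\ge\deg(2\alpha-A)$. If it has rank $1$, its kernel is $N_1\otimes Q$ with $N_1\subset W\otimes\Oscr_Y$, and its image has degree
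\[
	\deg N-\deg N_1+\deg\alpha\ge\deg(2\alpha-A).
\]
By Miyaoka's generic semipositivity theorem \cite{Miyaoka}, on a projective manifold that is not uniruled every torsion free quotient of $\Omega_Y$ has nonnegative degree. So every subsheaf of $\Omega_Y$ has degree at most $\deg K_Y$, and the lemma follows.
\end{proof}

\section{A birational obstruction to Legendrian embeddings}\label{sec:obstruction}

The following is the first main result of the paper.

\begin{theorem}\label{th:obstruction}
Let $X\subset\CP^{2n+1}$ be a smooth Legendrian variety with $n\ge2$, and let $\pi:X\to Y$ be a birational morphism onto a projective manifold with nef canonical class. Then
\[
	\bigl(c_1(Y)^2-2c_2(Y)\bigr)\cdot D^{n-2}<0
\]
for every ample class $D$ on $Y$.
\end{theorem}

\begin{corollary}\label{cor:obstruction}
None of the following manifolds of dimension $n\ge2$ is birational to a smooth Legendrian variety:
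\begin{enumerate}[\rm (a)]
\item an abelian variety, a product of curves of positive genus, or a compact quotient of the ball;
\item a minimal surface of nonnegative Kodaira dimension with $c_1^2\ge2c_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
A manifold $Y$ in (a) contains no rational curves, so every birational map from a projective manifold to $Y$ is a morphism. In case (b) the same conclusion holds because $Y$ is the unique minimal model. In all cases $K_Y$ is nef. The class $c_1^2-2c_2$ vanishes numerically for abelian varieties and products of curves, and for ball quotients it equals $K_Y^2/(n+1)$.
\end{proof}

We shall use two standard theorems on slope stability. {\em Bogomolov's inequality} \cite[Theorem 3.4.1]{HL} says that a semistable torsion free sheaf $E$ of rank $r$ on a smooth polarised surface satisfies $\ch_2(E)\le c_1(E)^2/2r$.

The {\em restriction theorem} of Mehta and Ramanathan \cite{MR} is needed for two polarisations (see \cite[Sect.~5]{Langer}). Let $E$ be a reflexive sheaf on $Y$, and let $L,D$ be ample. Then the Harder--Narasimhan filtration of $E$ with respect to $L\cdot D^{n-2}$ restricts to that of $E|_T$ with respect to $L$, where the surface $T$ is a general complete intersection of suitable large multiples of $D$.

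The next lemma produces the family of lines to which Lemma \ref{lem:lines} will be applied.

\begin{lemma}\label{lem:surface}
Let $A$ be an ample class on a smooth projective surface $T$, and let $x:\Oscr(-A)\to W\otimes\Oscr_T$ vanish exactly on a set $Z$ of $k$ points. Assume that at each point of $Z$ the linear part of $x$ is an isomorphism onto an isotropic $2$-dimensional subspace of $W$. Put $d=A^2-k$, and assume that $k\ge3d>0$. If $k=3d$, assume also that $x$ does not take values in a $3$-dimensional subspace of $W$.

Then there is a saturated subsheaf $N\subset W\otimes\Oscr_T$ of rank $2$, containing $x$ and with isotropic generic fibre, such that the class $\eta=2c_1(N/x)-A$ satisfies
\[
	\eta\cdot A>0,\qquad \eta^2\ge k-3d.
\]
\end{lemma}

\begin{proof}
The homomorphism $\omega(x,\cdot)$ maps $W\otimes\Oscr_T$ onto $I_Z(A)$. Its kernel $M$ is reflexive, hence locally free, and
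\[
	c_1(M)=-A,\qquad \ch_2(M)=k-\tfrac12A^2,\qquad c_2(M)=d.
\]

We claim that $x$ vanishes on $Z$ also as a homomorphism into $M$. In local coordinates centred at a point of $Z$, write $x=z_1w_1+z_2w_2$ with sections $w_i$ of $W\otimes\Oscr$. By hypothesis $\omega(w_1,w_2)$ vanishes at the origin, so it equals $\omega(x,w)$ for some local section $w$. The sections $w_1+z_2w$ and $w_2-z_1w$ then lie in $M$, and
\[
	x=z_1(w_1+z_2w)+z_2(w_2-z_1w).
\]
This proves the claim.

It follows that the torsion free sheaf $M/x$ fails to be locally free at each point of $Z$. Its double dual $\xi$ therefore satisfies
\[
	\ch_2(\xi)\ge\ch_2(M/x)+k=2k-A^2=k-d.
\]
The form $\omega$ makes $\xi$ self-dual, so the Harder--Narasimhan slopes of $\xi$ with respect to $A$ are symmetric about $0$. Write the positive ones as $t_jA^2$, with $t_1>t_2>\cdots$, and let $r_j$ be the corresponding ranks. Apply Bogomolov's inequality and the Hodge index theorem to all graded pieces. This gives
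\[
	k-d\le\ch_2(\xi)\le A^2\sum_jr_jt_j^2.
\]

Let $P\subset W\otimes\Oscr_T$ be the saturated subsheaf containing $x$ that corresponds to the part of $\xi$ with positive slopes. Its degree $(\sum_jr_jt_j-1)A^2$ is at most $0$. Since $A^2=k+d$, we obtain
\begin{equation}\label{eq:chain}
	\frac12\le\frac{k-d}{k+d}\le\sum_jr_jt_j^2\le t_1\sum_jr_jt_j\le t_1.
\end{equation}
If $t_1=1/2$, then equality holds throughout \eqref{eq:chain}. In that case $k=3d$, and $P$ has rank $3$ and degree $0$. A saturated subsheaf of degree $0$ in a trivial bundle is constant, which contradicts our assumption. Hence $t_1>1/2$, and $r_1t_1\le1$ gives $r_1=1$.

Let $N\subset M$ be the saturated subsheaf of rank $2$ that corresponds to the first step of the filtration. Its generic fibre is isotropic, since it contains $x$ and is orthogonal to $x$. Put $\alpha=c_1(N/x)$ and $\beta=A-\alpha=-c_1(N)$. Then $\eta=\alpha-\beta$ and $\eta\cdot A=(2t_1-1)A^2>0$.

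The orthogonal complement $N^\perp\subset W\otimes\Oscr_T$ is locally free, with $c_1(N^\perp)=-\beta$, and it lies in $M$. The quotient $M/N^\perp$ is torsion free of rank $1$, with first Chern class $-\alpha$. Hence
\[
	d=c_2(M)\ge c_2(N^\perp)+\alpha\cdot\beta.
\]
The dual of $N^\perp$ is generated by global sections outside a finite set. If its rank is $r$, then $r-1$ general sections are dependent only on a finite scheme, whose length is $c_2(N^\perp)$. So $c_2(N^\perp)\ge0$ and $\alpha\cdot\beta\le d$. We conclude that
\[
	\eta^2=A^2-4\alpha\cdot\beta\ge k-3d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:obstruction}]
We first recall the proof of \eqref{eq:LM}. The affine tangent bundle $\widehat T$ of $X$ is a Lagrangian subbundle of $W\otimes\Oscr_X$. The quotient is $\widehat T^*$, so $\ch_2(\widehat T)=0$ in rational cohomology. Since $\widehat T$ is an extension of $T_X(-1)$ by $\Oscr(-1)$, this is \eqref{eq:LM}.

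Let $x:\Oscr(-A)\to W\otimes\Oscr_Y$ represent the map $\pi^{-1}$, so that $A=\pi_*H$. Let $\xi_Y$ be the double dual of $x^\perp/x$. For divisor classes on $Y$, write $\langle C,C'\rangle=C\cdot C'\cdot D^{n-2}$. Put $K=K_Y$ and
\[
	s=(c_1^2-2c_2)(Y)\cdot D^{n-2},\qquad e=\langle K,A\rangle\ge0.
\]
We assume that $s\ge0$ and derive a contradiction.

Fix an ample class $L$ on $Y$. Choose a general complete intersection surface $T$, of class $\nu D^{n-2}$, as in the restriction theorem for $\xi_Y$. (If $n=2$, then $T=Y$ and $\nu=1$.) By Bertini's theorem, $S=\pi^{-1}(T)$ is a smooth connected surface. The map $S\to T$ is birational, so it is a composition of blowups at points. Let $E_1,\ldots,E_q$ be the total transforms of the exceptional curves. Then
\[
	H|_S=\pi^*A|_S-\sum_i a_iE_i,\qquad a_i=H\cdot E_i\ge1.
\]
The normal bundle of $S$ in $X$ is the pullback of that of $T$ in $Y$, and each blowup lowers $c_1^2-2c_2$ by $3$. Hence
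\[
	(c_1^2-2c_2)(X)\cdot S=\nu s-3q,\qquad K_X\cdot H\cdot S=\nu e+\sum_ia_i.
\]
With $d=H^2\cdot S>0$, the identity \eqref{eq:LM} becomes
\[
	\sum_i(3-2a_i)=\nu(s+2e)+(n+1)d.
\]
The number $k$ of indices with $a_i=1$ therefore satisfies
\begin{equation}\label{eq:manylines}
	k\ge2\nu e+(n+1)d.
\end{equation}
As $\nu\langle A,A\rangle=d+\sum_ia_i^2>k$, we also get
\begin{equation}\label{eq:A2}
	\langle A,A\rangle>2e.
\end{equation}

A divisor $E_i$ with $a_i=1$ is a line contained in $X$, so it is isotropic. These $k$ lines are pairwise disjoint $(-1)$-curves on $S$. Contracting them gives a smooth surface $T'$ with a birational morphism $T'\to T$. Let $A'$ be the pushforward of $H|_S$ to $T'$. Then $A'^2=d+k$, and $A'$ has positive degree on every curve, so it is ample.

The inclusion $S\subset\P(W)$ gives a homomorphism $\Oscr(-A')\to W\otimes\Oscr_{T'}$. It vanishes exactly at the $k$ image points of the lines, and its linear parts there parametrise the lines. By \eqref{eq:manylines} we have $k\ge3d$. Equality is only possible for $n=2$, when $S=X$, and $X$ is not a plane because $K$ is nef. Hence Lemma \ref{lem:surface} applies on $T'$. It gives a sheaf $N$ and a class $\eta$ with
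\[
	\eta\cdot A'>0,\qquad \eta^2\ge2\nu e\ge0.
\]
Let $L'$ be the pullback of $L$ to $T'$. It is nef with positive square, so the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
	\eta\cdot L'>0,\qquad (\eta\cdot L')^2\ge\eta^2L'^2\ge2\nu^2e\,\langle L,L\rangle.
\end{equation}

The map $T'\to T$ is an isomorphism over the complement of a finite set. Hence $N/x$ determines a subsheaf of $\xi_Y|_T$ of rank $1$ and of $L$-degree $\frac12(\nu\langle A,L\rangle+\eta\cdot L')$. By the restriction theorem, the maximal destabilising subsheaf of $\xi_Y$ with respect to $L\cdot D^{n-2}$ has slope
\[
	\mu\ge\tfrac12\bigl(\langle A,L\rangle+\nu^{-1}\eta\cdot L'\bigr)>\tfrac12\langle A,L\rangle>0.
\]
Let $r$ be its rank. The corresponding saturated subsheaf $N_Y\subset W\otimes\Oscr_Y$ containing $x$ has degree $r\mu-\langle A,L\rangle\le0$, so $r=1$. Thus $N_Y$ has rank $2$ and lies in $x^\perp$, and Lemma \ref{lem:lines} gives $2\mu-\langle A,L\rangle\le\langle K,L\rangle$. Together with \eqref{eq:hodge}, this shows that
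\begin{equation}\label{eq:final}
	\langle K,L\rangle>0,\qquad 2e\,\langle L,L\rangle\le\langle K,L\rangle^2.
\end{equation}
These inequalities no longer involve $T$, and they hold for every ample $L$.

The nef class $K|_T$ is not numerically trivial by \eqref{eq:final}, and $A|_T$ has positive square. So $e>0$ by the Hodge index theorem. Now take $L=K+\epsilon D$ with rational $\epsilon>0$. As $\epsilon\to0$, the quotient $\langle K,L\rangle^2/\langle L,L\rangle$ tends to $\langle K,K\rangle$; this also holds when $\langle K,K\rangle=0$, since $\langle K,D\rangle>0$. Hence $2e\le\langle K,K\rangle$. By \eqref{eq:A2} and the Hodge index theorem,
\[
	4e^2<\langle K,K\rangle\langle A,A\rangle\le e^2,
\]
which is a contradiction.
\end{proof}

The blown up Kummer surface of \cite{LM} shows that the condition on Chern classes in Corollary \ref{cor:obstruction}(b) cannot be omitted.

\begin{problem}\label{pr:K3}
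Which minimal surfaces with $c_1^2<2c_2$ are birational to smooth Legendrian surfaces? In particular, is this true of every projective K3 surface?
\end{problem}

\section{Legendrian models of stable birational classes}\label{sec:stable}

In this section we show that Bryant's theorem does extend to higher dimensions if one allows products with projective spaces.

\begin{theorem}\label{th:stable}
Let $B$ be a connected projective manifold of dimension $m\ge1$. For every $n>m$ there are a smooth Legendrian variety $X\subset\CP^{2n+1}$ and a surjective morphism $X\to B$ whose generic fibre is a smooth complete intersection of $m$ quadrics in $\P^n$. If $n\ge m2^m+m^2-1$, then $X$ is birational to $B\times\CP^{n-m}$.
\end{theorem}

By resolution of singularities, the last conclusion also holds for singular $B$. The first half of the proof applies the reduction method of Buczy\'nski \cite{Bu1} to a conormal variety. We give it in full, because we need to recognise the result as an envelope. The second half uses the following lemma of a classical type.

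\begin{lemma}\label{lem:quadrics}
Let $\Bbbk$ be a function field of transcendence degree $m\ge1$ over $\C$. If $n\ge m2^m+m^2-1$, then every smooth complete intersection $Q$ of $m$ quadrics in $\P^n_\Bbbk$ is rational over $\Bbbk$.
\end{lemma}

\begin{proof}
Let $q_1,\ldots,q_m$ be the defining symmetric bilinear forms. By the Tsen--Lang theorem \cite{Lang}, any $m$ quadratic forms over $\Bbbk$ in more than $m2^m$ variables have a nontrivial common zero.

Suppose that all the forms vanish on a subspace $U\subset\Bbbk^{n+1}$ of dimension $j\le m-1$. Their common orthogonal of $U$, taken modulo $U$, has dimension at least $n+1-(m+1)j>m2^m$. So $U$ can be enlarged, and by induction we may assume that $\dim U=m$.

For $w\in\Bbbk^{n+1}$ consider the linear map
\[
	R_w:U\to\Bbbk^m,\qquad R_w(u)=\bigl(q_i(u,w)\bigr)_{i=1,\ldots,m}.
\]
Since $Q$ is smooth along $\P(U)$, the map $w\mapsto R_w(u)$ is surjective for each $u\ne0$. Choose $w_0$ such that $R_{w_0}$ has maximal rank. Then every $R_w$ maps the kernel of $R_{w_0}$ into the image of $R_{w_0}$, for otherwise $R_{w_0}+tR_w$ would have greater rank for general $t$. If $R_{w_0}$ were not invertible, this would contradict the surjectivity just noted. So $R_w$ is invertible for general $w$.

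The point $[u+w]$ lies on $Q$ exactly when $2R_w(u)=-(q_i(w,w))_i$. For general $w$ this equation has a unique solution $u\in U$. As $Q$ is geometrically irreducible of dimension $n-m$, projection from $\P(U)$ maps it birationally onto $\P^{n-m}_\Bbbk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
Let $U$ be the space of sections of a very ample line bundle on $B$, and let $\varepsilon(b)\in U^*$ denote a local lifting of the associated embedding. Put
\[
	r=m+n+1,\qquad V=U^*\otimes\C^r,\qquad N=\dim V.
\]
Give $\wt W=V\oplus V^*$ its standard symplectic form. Elements of $V^*$ are $r$-tuples $\zeta=(\zeta_1,\ldots,\zeta_r)$ of sections. Consider the Lagrangian subbundle with fibres
\[
	\wt F_b=\{(\varepsilon(b)\otimes u,\zeta):u\in\C^r,\ \zeta_1(b)=\cdots=\zeta_r(b)=0\}.
\]
Its envelope is given by the equation $\sum_ju_j(d\zeta_j)_b=0$.

Let $\wt X$ be the part of the envelope where $u\ne0$. There the equation imposes $m$ independent linear conditions on $\zeta$. So $\wt X$ is smooth, also as a scheme, and it is irreducible of dimension $N-1$. The map $\wt X\to\P(\wt W)$ is injective, since $\varepsilon(b)\otimes u$ determines $b$. The locus $\Sigma=\{u=0\}\subset\P(\wt F)$ has dimension $N-n-2$.

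Let $I\subset\wt W$ be a general isotropic subspace of dimension $N-n-1$. The symplectic group acts transitively on $\P(\wt W)$. Kleiman's transversality theorem \cite{Kleiman} and a dimension count give the following:
\begin{enumerate}[\rm (i)]
\item $\P(I)$ misses the image of $\P(\wt F)$;
\item $\P(I^\perp)$ misses the image of $\Sigma$;
\item $\P(I^\perp)$ is transverse to the map $\wt X\to\P(\wt W)$.
\end{enumerate}
Put $W=I^\perp/I$, a symplectic space of dimension $2n+2$. By (i), the spaces $F_b=\wt F_b\cap I^\perp$ have dimension $n+1$, and they form a Lagrangian subbundle $F\subset W\otimes\Oscr_B$. Its section $\Phi$ is the restriction of that of $\wt F$. By (ii) and (iii), the envelope $X=X_F$ is the preimage of $\P(I^\perp)$ in $\wt X$, and it is a smooth scheme of dimension $n$. Hence $\Phi$ is transverse to the zero section. By Proposition \ref{prop:envelope}, $X$ is connected, it maps onto $B$, and $f:X\to\P(W)$ is a Legendrian immersion.

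We show that $f$ is injective for general $I$. Two distinct points of $X$ with the same image are represented by linearly independent vectors $w,w'\in I^\perp$ with $w-w'\in I$. It follows that $\omega(w,w')=0$. This equation does not hold identically on $\wt X\times\wt X$, because the image of $\wt X$ spans a subspace that strictly contains $V$. So such pairs of points, together with a point on the line joining them, give a family of isotropic flags
\[
	\ell_1\subset\ell_2\subset\wt W,\qquad \dim\ell_i=i,
\]
of dimension at most $2N-2$. The variety of all isotropic flags of this type is homogeneous of dimension $4N-4$. The flags with $\ell_1\subset I$ and $\ell_2\subset I^\perp$ form a subvariety of dimension $2N-3$, hence of codimension $2N-1$. By Kleiman's theorem, for general $I$ this subvariety misses our family. Thus $f$ is an embedding.

The generic fibre of $X\to B$ is smooth of dimension $n-m$, and it is defined over $\C(B)$ by the $m$ quadrics \eqref{eq:envelope}. The last assertion now follows from Lemma \ref{lem:quadrics}.
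\end{proof}

\section{Approximation by linearly normal Legendrian varieties}\label{sec:normal}

We now take for $B$ a complete intersection in the Lagrangian Grassmannian $G$ of $W$, and for $F$ the restriction of $\Lscr$. Let $\Oscr_G(1)$ be the Pl\"ucker bundle, and put
\[
	\gamma=\dim G=\tfrac12(n+1)(n+2),\qquad c=\gamma-n.
\]

\begin{theorem}\label{th:normal}
Let $n\ge1$.
\begin{enumerate}[\rm (a)]
\item Let $\ell$ be sufficiently large, and let $B\subset G$ be the zero set of a general element $\sigma\in H^0(G,\Oscr_G(\ell))^c$. Then the envelope of $\Lscr|_B$ is embedded in $\P(W)$ as a linearly normal smooth Legendrian variety with ample canonical bundle.
\item Every point of a locally closed Legendrian submanifold $\Lambda\subset\P(W)$ has a neighbourhood in $\Lambda$ on which the inclusion is a uniform limit of biholomorphic maps onto open subsets of such varieties.
\end{enumerate}
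\end{theorem}

Since subadjoint varieties are Fano, we obtain the following.

\begin{corollary}
In every dimension there are linearly normal smooth Legendrian varieties that are not subadjoint.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th:normal}]
(a) For $\ell\ge3$, sections of $\Oscr_G(\ell)$ take arbitrary $1$-jets at any two distinct points of $G$. Let $\mathscr U$ be the Zariski open set of those $\sigma$ that vanish transversely, and denote the zero set of $\sigma$ by $B_\sigma$. The triples
\[
	(\sigma,L,[v]),\qquad \sigma\in\mathscr U,\quad L\in B_\sigma,\quad [v]\in\P(L),
\]
form a manifold. The sections $\Phi$ combine to a section of a vector bundle over it, whose value is the restriction of the nonzero covector $v^2\in T^*_LG$ to $T_LB_\sigma$.

Fix $L$ and $v$, and vary $\sigma$ subject to $\sigma(L)=0$. Then $T_LB_\sigma$ moves submersively in the Grassmannian of $n$-planes in $T_LG$. Hence the combined section is transverse to the zero section. By generic smoothness, $\Phi$ is transverse to the zero section for general $\sigma$. Proposition \ref{prop:envelope} then shows that the envelope $X$ is smooth and that $f:X\to\P(W)$ is a Legendrian immersion.

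Two distinct points of $X$ with the same image have the form $(L,[v])$ and $(L',[v])$ with $L\ne L'$. The Lagrangian subspaces containing $v$ form a variety of dimension $\gamma-n-1$. So the triples $([v],L,L')$ with $v\in L\cap L'$ and $L\neq L'$ form a variety of dimension
\[
	2n+1+2(\gamma-n-1)=2\gamma-1.
\]
For a fixed triple, the requirement that both points lie on the envelope has codimension $2c+2n=2\gamma$ in $\mathscr U$. Indeed, $\sigma$ must vanish at $L$ and at $L'$, and each of the two tangent spaces of $B_\sigma$ must lie in a given hyperplane. Hence $f$ is injective for general $\sigma$.

Let $\ell$ be large. Then $B=B_\sigma$ is connected and $K_B$ is ample, so $X$ is connected by Proposition \ref{prop:envelope}(c). By part (b) of that proposition, $K_X$ is the tensor product of $\Oscr(n-1)$ and the pullback of an ample bundle on $B$. So it is ample if $n\ge2$, and it has positive degree if $n=1$.

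By Serre duality and Serre vanishing, for large $\ell$ we have
\[
	H^i(G,\Lscr^*(-j\ell))=0\qquad\text{for all $i<\gamma$ and $j\ge1$}.
\]
The Koszul complex of $\sigma$ has length $c<\gamma$, so $H^0(G,\Lscr^*)\to H^0(B,\Lscr^*)$ is bijective. The Borel--Weil theorem gives $H^0(G,\Lscr^*)=W^*$. By Proposition \ref{prop:envelope}(c), the map $W^*\to H^0(X,\Oscr(1))$ is therefore bijective.

(b) Work on a small neighbourhood of the given point in $\Lambda$. Let $x(b)\in W$ be a holomorphic lifting of the inclusion, and let $\widehat T_b$ be the affine tangent space of $\Lambda$ at $b$. Choose a holomorphic Lagrangian complement to $\widehat T_b/\C x(b)$ in $x(b)^\perp/\C x(b)$. Its preimage in $W$ defines a Lagrangian subbundle $F$ over $\Lambda$ with $F_b\cap\widehat T_b=\C x(b)$.

The section $[x]$ of $\P(F)$ lies in the envelope. The derivative of $\Phi$ along the fibre at this section is
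\[
	F_b/\C x(b)\to T_b^*\Lambda,\qquad w\mapsto2\omega(w,dx),
\]
which is an isomorphism. This has two consequences. First, the classifying map $g:\Lambda\to G$ of $F$ is an immersion. Second, by the implicit function theorem, if a holomorphic map $g'$ is uniformly close to $g$, then the envelope of $g'^*\Lscr$ has a section close to $[x]$ over a fixed smaller neighbourhood.

Choose a big cell $\C^\gamma\subset G$ containing the image of the given point. In a small polydisc, the image of $g$ is defined by $c$ holomorphic functions with independent differentials. Approximate these functions by polynomials. For all large $\ell$ the polynomials extend to sections of $\Oscr_G(\ell)$, and we approximate these in turn by a general $\sigma$ as in (a). Then $B_\sigma$ contains the image of an embedding $g'$ close to $g$. The corresponding section of the envelope, composed with $f$, is the required approximation.
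\end{proof}

\begin{problem}\label{pr:normal}
Is every projectively normal smooth Legendrian variety either linear or subadjoint?
\end{problem}

\end{document}
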